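# A Short Proof that Commutative Geometries are Manifolds, and When They are Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the reconstruction theorem for commutative spectral triples, in the seven-part form stated by Rennie. The charts come from one positive commutator estimate and Gronwall's inequality. These replace the exponentiation of derivations and the Voiculescu obstruction in Connes' proof, and they need neither strong regularity nor an antisymmetric cycle. Two points of the printed statement are false, and we correct them. The spin conclusions hold exactly when irreducibility is taken fibrewise, which is how Rennie uses it; we give a counterexample to the weaker reading. The constant in the gravity action must be halved.

## 1 Introduction

A spectral triple $(\mathcal A,\mathcal H,D)$ abstracts the functions, the spinors and the Dirac operator of a closed spin manifold. Connes [C1] proposed axioms for such triples, and predicted that for commutative $\mathcal A$ they force the spectrum $X$ to be a manifold. The case where $\mathcal A=C^\infty(X)$ is given in advance is treated in [GVF, Ch. 11]. The main theorem of Rennie's paper [R1] is the full prediction. Its proof is incomplete, as [RV] records, and [C2] reports gaps in the later attempt [RV].

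The only complete construction of the manifold known to us is that of Connes [C2], on which the extension [Ca] also rests. It assumes an antisymmetric orientation cycle, and either regularity of all module endomorphisms or a hypothesis on multiplicity. Connes integrates derivations by the Hille–Yosida theorem, proves that the resulting flows preserve the measure class, and compares geometric with spectral multiplicity. He bounds the latter using Voiculescu's theorem and a localised Dixmier trace inequality. We need none of these steps, and we construct the manifold without the additional hypotheses.

The core of our argument runs as follows. Near any point there are $p$ candidate coordinates $x_j\in\mathcal A$, and the orientation axiom expresses $D^2$ through the commutators $[D^2,x_j]$. A combination $u$ of point masses in one fibre of $x=(x_1,\dots,x_p)$ is a joint eigenvector of the $x_j$ in a negative Sobolev space. Commutators with $x_j$ therefore have expectation zero in $u$. For a suitable commutator this gives
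$$\|u\|_{-n}\le C\|u\|_{-n-1}.$$
Since $D$ has compact resolvent, finitely many functions then control all others along the fibres. Their variance along the fibres satisfies $|\nabla F|\le CF$ and vanishes at one point. So it vanishes nearby, and $x$ is a chart.

This estimate and its use (Propositions 1 and 2) are, to our knowledge, new. Several ingredients are borrowed.

- Lemma 1 is from [CM], and Lemma 2 is from [RV] and [C2, §2].
- From [C2] we take the vector fields, the device of commuting $D$ with the orientation cycle, and the fact that $[D,a]^2$ commutes with $[D,b]$.
- The vanishing of a commutator on an eigenvector is the virial theorem, as used in Mourre theory [Mo].
- Lemma 3 is Malliavin's integration by parts [Ma]. The antisymmetry in Lemma 4 is a case of Gerstenhaber's commutativity of the cup product [Ge].
- Once the manifold exists, the spin structure is found as in [Pl, GVF]. The action is computed by the heat kernel method of [KW, Ac].

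Section 2 collects the classical results we quote. None of them is used to construct the manifold. Section 3 gives the axioms, and Section 4 states and proves the theorem. Section 5 shows that both corrections to the statement in [R1] are unavoidable.

## 2 Background

In this section $X$ is a closed, connected, oriented manifold of dimension $p$.

### 2.1 Clifford Modules

We use the conventions of [LM], so $\gamma(v)^2=-|v|^2$ and $\gamma(v)^*=-\gamma(v)$. Put $\iota=i^{[(p+1)/2]}$, and write $\gamma_j=\gamma(e_j)$ for an oriented orthonormal basis. The *volume element* $\iota\gamma_1\cdots\gamma_p$ has square $1$.

Irreducible complex Clifford modules have dimension $2^{[p/2]}$. For even $p$ there is one, $\Sigma$, graded by the volume element. For odd $p$ there are two, and $\Sigma$ is the one on which the volume element is $1$. The monomials $\gamma_I$ with $|I|$ odd are orthonormal for the normalised trace. They form a basis of $\operatorname{End}\Sigma$ for odd $p$, and of its odd part for even $p$.

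The charge conjugation $J_0$ on $\Sigma$ is antiunitary. It satisfies $J_0^2=\epsilon$ and $J_0\gamma(v)=\epsilon'\gamma(v)J_0$, and for even $p$ it commutes with the volume element up to a sign $\epsilon''$. These signs depend on $p\bmod 8$ and are the ones tabulated in [C1, R1].

Spin structures on $X$, if there are any, form a torsor over the finite group $H^1(X;\mathbb Z/2)$. The Dirac operator of a spin structure $\sigma$ satisfies $D_\sigma^2=\nabla^*\nabla+R/4$, where $R$ is the scalar curvature.

### 2.2 Algebraic Topology

Let $\beta\in K^p(X)$ be the Bott class of a coordinate ball. Since it is supported in a ball, $\beta E=(\operatorname{rank}E)\beta$ for $E\in K^0(X)$. A symmetric elliptic operator $D$ of first order, graded if $p$ is even, has a class $[D]\in K_p(X)$.

**Theorem 1** ([ABS, LM, HR]). *Suppose that at one point $z$ the symbol of $D$ is a direct sum of $m$ irreducible Clifford actions, for possibly different inner products on $T_z^*X$. Suppose each volume element acts as the grading ($p$ even) or as $1$ ($p$ odd). Then $\langle\beta,[D]\rangle=\pm m$.*

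Indeed, the index theorem identifies this pairing, up to sign, with the class of the symbol in $K^p(T_z^*X)\cong\mathbb Z$. Each summand gives the Atiyah–Bott–Shapiro generator. The generators agree because inner products form a convex set.

### 2.3 The Wodzicki Residue

As in [R1], we normalise
$$\operatorname{WRes}P=\frac1{p(2\pi)^p}\int_{S^*X}\operatorname{tr}\sigma_{-p}(P).$$

**Theorem 2** ([Gi, KW, Ac]). *If $p>2$ and $D^2=\nabla^*\nabla-E$ for a unitary connection $\nabla$ and an endomorphism $E$, then*
$$\operatorname{WRes}|D|^{2-p}=\frac{p-2}{2(4\pi)^{p/2}\,\Gamma(p/2+1)}\int_X\operatorname{tr}\Big(\frac R6+E\Big)\,d\mathrm{vol}.$$

Since the constant matters below, we recall where it comes from. One has
$$\operatorname{WRes}|D|^{-k}=\tfrac1p\operatorname{Res}_{s=k}\operatorname{Tr}|D|^{-s}.$$
The coefficient of $t^{1-p/2}$ in $\operatorname{Tr}e^{-tD^2}$ is $a=(4\pi)^{-p/2}\int\operatorname{tr}(R/6+E)$. By the Mellin transform, the residue at $s=p-2$ is $2a/\Gamma(p/2-1)$.

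## 3 Definitions and Axioms

Let $\mathcal A$ be a commutative unital $*$-algebra represented by $\pi$ on $\mathcal H$. As in [R1], we identify $\mathcal A$ with $\pi(\mathcal A)$, and its right action with its left action. The norm closure of $\mathcal A$ is $C(X)$ for a compact Hausdorff space $X$.

Let $D$ be self-adjoint with compact resolvent, and suppose each $[D,a]$ is bounded. Put $\mathcal H_\infty=\bigcap_k\operatorname{Dom}D^k$ and $\delta=[|D|,\cdot\,]$. Let $\Omega$ be the $*$-algebra generated by $\mathcal A$ and $[D,\mathcal A]$. Inner products are linear in the second variable.

**Definition.** These data form a *real commutative geometry of dimension $p\ge1$* if the following hold.

1. *Summability.* $|D|^{-1}\in\mathcal L^{(p,\infty)}$, the inverse being taken as $0$ on $\ker D$.
2. *First order.* $[[D,a],b]=0$ for $a,b\in\mathcal A$.
3. *Smoothness.* $\Omega\subset\bigcap_k\operatorname{Dom}\delta^k$.
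4. *Orientation.* There is a Hochschild cycle $c=\sum a_0\otimes\dots\otimes a_p$ for which $\Gamma=\sum a_0[D,a_1]\cdots[D,a_p]$ is $1$ if $p$ is odd, and is a self-adjoint unitary anticommuting with $D$ if $p$ is even.
5. *Finiteness and absolute continuity.* $\mathcal H_\infty$ is a finite projective $\mathcal A$-module, with a Hermitian structure such that $\langle\xi,\eta\rangle=\int_X(\xi,\eta)\,d\nu$. Here $\int a\,d\nu$ is the Dixmier trace of $a|D|^{-p}$.
6. *Reality.* There is an antiunitary $J$ with $JaJ^{-1}=a^*$, $J^2=\epsilon$, $JD=\epsilon'DJ$ and, for even $p$, $J\Gamma=\epsilon''\Gamma J$.
7. *Poincaré duality.* Cap product with $[D]$ is an isomorphism $K^*(X)\to K_*(X)$.

Hermitian structures are understood to be nondegenerate, as they are in the proofs in [R1, C2]. So there are finitely many $\xi_i,\eta_i\in\mathcal H_\infty$ with $\xi=\sum(\eta_i,\xi)\xi_i$ for all $\xi$.

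Of the Dixmier trace we use only that $\nu$ is a finite positive measure. Of summability we use only that $|D|$ has $o(\lambda^{p+1})$ eigenvalues below $\lambda$.

The idempotent matrix $((\eta_i,\xi_j))$ defines a Hermitian bundle $S\to X$. Elements of $\mathcal H_\infty$ are continuous sections of $S$, and $\mathcal H=L^2(X,S,\nu)$. Since $C(X)$ acts faithfully, $\nu$ has full support and no fibre of $S$ is zero.

Put $\Delta=1+D^2$. For $s\in\mathbb Z$, let $\mathcal H_s$ be the completion of $\mathcal H_\infty$ for $\|\xi\|_s=\|\Delta^{s/2}\xi\|$. It is dual to $\mathcal H_{-s}$. Write $\mathrm{op}^r$ for the operators on $\mathcal H_\infty$ that are bounded from $\mathcal H_{s+r}$ to $\mathcal H_s$ for every $s$.

**Lemma 1.** *For $b\in\Omega$ and $n\ge1$ we have $b\in\mathrm{op}^0$, $[D^2,b]\in\mathrm{op}^1$ and*
$$[\Delta^{-n},b]\equiv-n[D^2,b]\Delta^{-n-1}\pmod{\mathrm{op}^{-2n-2}}.$$
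*In particular $[\Delta^{-n},b]\in\mathrm{op}^{-2n-1}$.*

*Proof.* The formula $|D|^kb=\sum_j\binom kj\delta^j(b)|D|^{k-j}$ and duality show that $\bigcap_k\operatorname{Dom}\delta^k\subset\mathrm{op}^0$. Using $[D^2,b]=2\delta(b)|D|+\delta^2(b)$ twice gives $[D^2,b]\in\mathrm{op}^1$ and $[D^2,[D^2,b]]\in\mathrm{op}^2$. Now
$$[\Delta^{-n},T]=-\sum_{i=1}^n\Delta^{-i}[D^2,T]\Delta^{i-n-1}.$$
Taking $T=[D^2,b]$ shows that $[\Delta^{-i},[D^2,b]]\in\mathrm{op}^{-2i}$. Taking $T=b$, and moving each $\Delta^{-i}$ to the right, gives the claim. ∎

So $\Omega$ preserves $\mathcal H_\infty$. By the first order condition it acts by endomorphisms of $S$.

**Lemma 2.**

(i) *There are $s_0\geq 0$ and $C$ such that $\sup_z|\xi(z)|\le C\|\xi\|_{s_0}$ on $\mathcal H_\infty$.*

(ii) *If $x_1,\dots,x_k\in\mathcal A$ are real and $f\in C^\infty(\mathbb R^k)$ has partial derivatives $f_j$, then $f(x)\in\mathcal A$ and $[D,f(x)]=\sum f_j(x)[D,x_j]$.*

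*Proof.* (i) The Fréchet space $\mathcal H_\infty$ and the Banach space $C(X,S)$ both inject continuously into $\mathcal H$. So the inclusion of the first in the second has closed graph.

(ii) We may assume that $f$ has compact support. Iterating the formula
$$\delta(e^{ia})=i\int_0^1e^{isa}\delta(a)e^{i(1-s)a}\,ds$$
gives $\|\delta^l(e^{it\cdot x})\|\le C_l(1+|t|)^l$. As $\delta$ is closed, Fourier inversion puts $f(x)$ in $\bigcap_l\operatorname{Dom}\delta^l$, so $f(x)$ preserves $\mathcal H_\infty$.

The rank $r=\sum(\eta_i,\xi_i)\in\mathcal A$ takes finitely many values, none of them zero. So $r^{-1}$ is a polynomial in $r$, and
$$f(x)=r^{-1}\sum(\eta_i,f(x)\xi_i)\in\mathcal A.$$
The chain rule holds for polynomials by the first order condition. It extends by $C^1$ approximation because $D$ is closed. ∎

Consequently $\mathcal A$ contains cutoff functions and partitions of unity. It also contains local reciprocals of nonvanishing functions and local square roots of positive ones.

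## 4 Statement and Proof of the Theorem

### 4.1 Statement

**Theorem 3.** *Let $(\mathcal A,\mathcal H,D,c)$ be a real commutative geometry of dimension $p\ge1$, and suppose that the joint commutant of $\mathcal A$ and $D$ is $\mathbb C$.*

**1)** *$X$ is compact, connected and metrisable, and $\mathcal A$ is separable and topologically finitely generated.*

**2)** *The formula*
$$d_\pi(z,z')=\sup\{|a(z)-a(z')|:a\in\mathcal A,\ \|[D,a]\|\le1\}$$
*defines a metric inducing the weak\* topology. It is unchanged by unitary equivalence.*

**3)** *$X$ is a closed oriented smooth $p$-manifold, $\mathcal A=C^\infty(X)$, and finitely many elements of $\mathcal A$ embed $X$ smoothly in a Euclidean space. The following are equivalent:*

- *(a) $\Omega$ acts irreducibly on the fibres of $S$;*
- *(b) $X$ is spin;*
- *(c) $X$ is spin$^c$.*

*When they hold, $d_\pi$ is the geodesic distance of a Riemannian metric $g$. In that case, with $\mathcal A$ and $c$ fixed, we also have the following.*

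**4)** *Each nonempty fibre of $[\pi]\mapsto d_\pi$ is a finite disjoint union of affine spaces $A_\sigma$, one for each spin structure $\sigma$.*

**5)** *For $p>2$, the action $\operatorname{WRes}|D|^{2-p}$ is a quadratic function on $A_\sigma$ with positive definite quadratic part. It has a unique minimum $\pi_\sigma$.*

**6)** *At $\pi_\sigma$, the algebra acts by multiplication on $L^2(X,S_\sigma)$, and $D$ is the Levi-Civita Dirac operator $D_\sigma$.*

**7)** *For $p>2$, the minimum value is*
$$-\frac{(p-2)\,c(p)}{24}\int_XR\,d\mathrm{vol}_g,\qquad c(p)=\frac{2^{[p/2]}}{(4\pi)^{p/2}\,\Gamma(p/2+1)}.$$

*Remark.* In [R1, §4.3.1], condition (a) is taken as an immediate consequence of irreducibility. With irreducibility so understood, Theorem 3 is the whole theorem of [R1], with $12$ corrected to $24$ in 7). Under the hypothesis on the commutant alone, Theorem 3 proves the spin conclusions in every case where they are true. This includes all $p\le4$, since closed oriented manifolds of those dimensions are spin$^c$. Section 5 shows that they can fail for $p=10$.

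### 4.2 Proof of 1), 2) and 3)

Sections 4.2.1 and 4.2.2 find candidate coordinates. Section 4.2.3 proves the main estimate, and 4.2.4 deduces that the candidates are charts. The construction of the charts uses only axioms 1–5. Sections 4.2.5 and 4.2.6 identify the metric and the spin structure.

#### 4.2.1 Generalities

A *vector field* is a map $V:\mathcal A\to\mathcal A$ that is a finite sum of maps $a\mapsto(\xi,[D,a]\eta)$ with $\xi,\eta\in\mathcal H_\infty$. Vector fields are derivations, form an $\mathcal A$-module, and obey the chain rule. By the Leibniz rule and cutoffs, neither they nor $D$ enlarge supports.

Since $D$ is symmetric,
$$\int(\xi,[D,a]\eta)\,d\nu=\int a\,\big((D\xi,\eta)-(\xi,D\eta)\big)\,d\nu.$$
So every vector field has a divergence $\kappa\in\mathcal A$, meaning that
$$\int(Va+\kappa a)\,d\nu=0\qquad(a\in\mathcal A).\tag{1}$$

Let $q(z)$ be the dimension of $\{[D,a](z):a\in\mathcal A\}\subset\operatorname{End}S_z$. Fix $z_0\in X$ and put $q=q(z_0)$. Choose real $x_1,\dots,x_q\in\mathcal A$ such that the elements $\gamma^j=[D,x_j]$ give a basis of this space at $z_0$.

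Every linear functional on $\operatorname{End}S_{z_0}$ is a sum of matrix coefficients. So there are vector fields with $(V_jx_k)(z_0)=\delta_{jk}$. Multiplying by a local inverse of the matrix $(V_jx_k)$, we obtain vector fields $\partial_j$, with divergences $\kappa_j$, such that
$$\partial_jx_k=\delta_{jk}\quad\text{on an open neighbourhood }U\text{ of }z_0.$$
The number $(\partial_ja)(z)$ is a linear function of $[D,a](z)$. Hence the $\gamma^j(z)$ are independent for $z\in U$, and
$$[D,a](z)=\sum_j(\partial_ja)(z)\,\gamma^j(z)\quad\text{whenever }z\in U\text{ and }q(z)=q.\tag{2}$$

**Lemma 3.** *If $a\in\mathcal A$ is supported in $U$, the image of the measure $a\nu$ under $x:X\to\mathbb R^q$ has a density $\rho_a\in C_c^\infty(\mathbb R^q)$. It satisfies $\partial\rho_a/\partial y_j=\rho_{\partial_ja+\kappa_ja}$.*

*Proof.* Applying (1) to $f(x)a$ gives
$$\int f_j(x)\,a\,d\nu=-\int f(x)(\partial_ja+\kappa_ja)\,d\nu.$$
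This is the stated formula in the sense of distributions. By iteration, every derivative of the compactly supported measure $x_*(a\nu)$ is a finite measure. Its Fourier transform therefore decreases rapidly. ∎

#### 4.2.2 There are exactly $p$ coordinates

**Lemma 4.** *We have $q(z)=p$ for all $z$. Thus (2) holds throughout $U$. Moreover, for some $w\in\mathcal A$,*
$$\Gamma=w\sum_{j\in\mathfrak S_p}\operatorname{sgn}(j)\,\gamma^{j(1)}\cdots\gamma^{j(p)}\quad\text{on }U.\tag{3}$$

*Proof.* For derivations $V_i$ of $\mathcal A$, put
$$c(V_1,\dots,V_p)=\sum a_0\,V_1a_1\cdots V_pa_p.$$
We claim that this is alternating. Suppose $V_i=V_{i+1}=V$. On chains of degree $p-1$, consider the map that applies $\mathrm{id},V_1,\dots,V_{i-1},V^2,V_{i+2},\dots,V_p$ to the successive factors and multiplies the results. Apply it to the Hochschild boundary $bc=0$. All terms cancel by the Leibniz rule, except the cross term in
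$$V^2(aa')=aV^2a'+2\,Va\,Va'+a'V^2a.$$
What remains is $2(-1)^ic(V_1,\dots,V_p)=0$, as claimed.

Wherever (2) holds, we have
$$\Gamma=\sum c(\partial_{j_1},\dots,\partial_{j_p})\,\gamma^{j_1}\cdots\gamma^{j_p}.$$
Since $\Gamma(z_0)^2=1$ and the coefficients alternate, $q\ge p$.

For the reverse inequality, take a nonzero $\xi\in\mathcal H_\infty$ supported in $U$. The continuous density $\rho_{(\xi,\xi)}$ has a positive lower bound on some cube $Q$. The densities of $(D\xi,D\xi)$ and $(\gamma^j\xi,\gamma^j\xi)$ are bounded. So for $f\in C_c^\infty(Q)$,
$$\|f(x)\xi\|\ge C^{-1}\|f\|_{L^2},\qquad\|Df(x)\xi\|\le C\big(\|f\|_{L^2}+\|\nabla f\|_{L^2}\big).$$
Divide $Q$ into $k^q$ equal cubes, and put a rescaled copy of a fixed bump function in each. We get a space of dimension $k^q$ on which $\|D\zeta\|\le C'k\|\zeta\|$. By the minimax principle, $|D|$ has at least $k^q$ eigenvalues not exceeding $C'k$. Summability gives $q\le p$.

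As $z_0$ was arbitrary, $q(z)=p$ everywhere. Then (3) holds with $w=c(\partial_1,\dots,\partial_p)$. ∎

#### 4.2.3 The fibres of $x$ are finite

Choose a compact neighbourhood $K\subset U$ of $z_0$ on which some $\xi_0\in\mathcal H_\infty$ has length one.

**Proposition 1.** *There is a finite family $h=(h_1,\dots,h_N)$ of real elements of $\mathcal A$ with the following property. For each $a\in\mathcal A$ there is a constant $C_a$ such that*
$$|u(a)|\le C_a\,|u(h)|\tag{4}$$
*for every $y\in\mathbb R^p$ and every finite real combination $u$ of point masses in $K\cap x^{-1}(y)$. In particular, these fibres have at most $N$ points.*

*Proof. Step 1: a formula for $D^2$.* Take a real $\chi\in\mathcal A$ supported in $U$ and equal to $1$ on $K$. Multiply (3) by $\chi$, which makes it an identity on all of $X$, and apply $T\mapsto DT-(-1)^pTD$.

The left side becomes $[D,\chi]\Gamma+2\chi D\Gamma$. On the right, use the graded Leibniz rule and $D\gamma^j+\gamma^jD=[D^2,x_j]$. Multiplying on the right by $\frac12\Gamma D$, we find
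$$\chi D^2\equiv\sum_\alpha b_\alpha[D^2,x_\alpha]\,b'_\alpha D\pmod{\mathrm{op}^1}.\tag{5}$$
The sum is finite, $b_\alpha,b_\alpha'\in\Omega$, and each $x_\alpha$ is one of $x_1,\dots,x_p$.

*Step 2: the commutator.* Put $G=\sum b_\alpha b_\alpha'[D,x_\alpha]\in\Omega$. Fix an even integer $n>\max(s_0,\|G\|)$, and set
$$T_\alpha=b_\alpha\Delta^{-n}b'_\alpha D\in\mathrm{op}^{1-2n}.$$
Since $x_\alpha$ commutes with $\Omega$, Lemma 1 gives, modulo $\mathrm{op}^{-2n-1}$,
$$\begin{aligned}
[T_\alpha,x_\alpha]&=b_\alpha[\Delta^{-n},x_\alpha]b_\alpha'D+b_\alpha\Delta^{-n}b_\alpha'[D,x_\alpha]\\
&\equiv-n\,b_\alpha[D^2,x_\alpha]b_\alpha'D\,\Delta^{-n-1}+b_\alpha b_\alpha'[D,x_\alpha]\,\Delta^{-n}.
\end{aligned}$$
Sum over $\alpha$, and use (5) and Lemma 1 again. The result is
$$\sum_\alpha[T_\alpha,x_\alpha]=-n\chi\Delta^{-n}+\Delta^{-n/2}G\Delta^{-n/2}+Z,\qquad Z\in\mathrm{op}^{-2n-1}.\tag{6}$$

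*Step 3: the virial identity.* Given $u$, define $\hat u$ by $\langle\hat u,\eta\rangle=u\big((\xi_0,\eta)\big)$. By Lemma 2(i), $\hat u\in\mathcal H_{-s_0}\subset\mathcal H_{1-n}$. Moreover
$$\chi\hat u=\hat u,\qquad x_j\hat u=y_j\hat u.$$
Each $T_\alpha$, and each term of (6), maps $\mathcal H_{1-n}$ boundedly into $\mathcal H_n$. So we may apply (6) to $\hat u$ and pair with $\hat u$. The left side gives zero, because $\hat u$ is an eigenvector of the symmetric operator $x_\alpha$ with real eigenvalue. Hence
$$n\|\hat u\|_{-n}^2\le\|G\|\,\|\hat u\|_{-n}^2+C\|\hat u\|_{-n}\|\hat u\|_{-n-1}.$$
As $n>\|G\|$, there is a constant $L>0$, independent of $u$ and $y$, such that
$$\|\hat u\|_{-n}^2\le L\|\hat u\|_{-n-1}^2.$$

*Step 4: finitely many modes suffice.* Let $\zeta_1,\dots,\zeta_l$ be an orthonormal eigenbasis for the eigenvalues of $\Delta$ not exceeding $2L$. Expanding in eigenvectors,
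$$\|\hat u\|^2_{-n-1}\le\sum_i|\langle\hat u,\zeta_i\rangle|^2+\frac1{2L}\|\hat u\|_{-n}^2.$$
Let $h$ list the real and imaginary parts of the functions $(\xi_0,\zeta_i)$. The last two inequalities give $\|\hat u\|_{-n}^2\le2L|u(h)|^2$. Since $u(a)=\langle\hat u,a\xi_0\rangle$, we obtain (4) with $C_a=\sqrt{2L}\,\|a\xi_0\|_n$.

If a fibre had $N+1$ points, some nonzero $u$ would annihilate $h$. By (4) it would annihilate the dense subalgebra $\mathcal A$ of $C(X)$, which is impossible. ∎

#### 4.2.4 $X$ is a smooth manifold

**Proposition 2.** *The map $x$ is a homeomorphism from an open neighbourhood $O$ of $z_0$ onto a ball $B\subset\mathbb R^p$. In this chart every $a\in\mathcal A$ is smooth, and $\nu$ has a smooth positive density.*

*Proof.* Put $y_0=x(z_0)$. By Proposition 1 we may shrink $K$ so that $K\cap x^{-1}(y_0)=\{z_0\}$. Take $\varphi\ge0$ in $\mathcal A$, supported in $K$ and equal to $1$ on an open set $W\ni z_0$. Let $B$ be an open ball about $y_0$ that misses the compact set $x(K\setminus W)$. Then
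$$O=K\cap x^{-1}(B)=W\cap x^{-1}(B)$$
is open.

For $y\in B$ and $a\in\mathcal A$, put $\nu_y(a)=\rho_{\varphi a}(y)$. This is nonnegative when $a\ge0$, so $\nu_y$ extends to a positive measure on $X$, carried by $K$. From $\rho_{f(x)\varphi}=f\rho_\varphi$ we get $\nu_y(|x-y|^2)=0$. So $\nu_y$ is carried by $K\cap x^{-1}(y)$.

Since $\partial_j\varphi$ is supported in $K\setminus W$, Lemma 3 gives
$$\frac{\partial}{\partial y_j}\nu_y(a)=\nu_y(\partial_ja+\kappa_ja)\quad\text{on }B.\tag{7}$$

We now apply Gronwall's inequality twice, along segments in $B$. First, the mass $M(y)=\nu_y(1)$ satisfies $|\nabla M|\le CM$. It is therefore identically zero or nowhere zero. As $\int_BM=\nu(O)>0$, it is positive.

Second, consider
$$F(y)=\iint|h(z)-h(z')|^2\,d\nu_y(z)\,d\nu_y(z')=2\sum_i\big(\nu_y(1)\nu_y(h_i^2)-\nu_y(h_i)^2\big).$$
By (7), $\partial F/\partial y_j$ is the integral against $\nu_y\otimes\nu_y$ of
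$$2\big(h(z)-h(z')\big)\cdot\big(\partial_jh(z)-\partial_jh(z')\big)+\big(\kappa_j(z)+\kappa_j(z')\big)|h(z)-h(z')|^2.$$
Apply (4) with $a=\partial_jh_i$ and $u$ the difference of the point masses at $z$ and $z'$. It bounds this expression by $C|h(z)-h(z')|^2$. So $|\nabla F|\le CF$. Since $\nu_{y_0}$ is carried by one point, $F(y_0)=0$. Hence $F=0$ on $B$.

By (4), $h$ separates the points of each fibre. So $\nu_y$ is concentrated at a single point $\psi(y)\in O$, with $x(\psi(y))=y$. For every $a\in\mathcal A$, the function
$$a(\psi(y))=\nu_y(a)/M(y)$$
is smooth on $B$. In particular $\psi$ is continuous, and $\psi(B)=\{z\in O:\psi(x(z))=z\}$ is closed in $O$.

If $a\ge0$ in $\mathcal A$ is supported in $O\setminus\psi(B)$, then $\int a\,d\nu=\int_B\nu_y(a)\,dy=0$, so $a=0$. Hence $\psi(B)=O$. Thus $\psi$ is the inverse of $x|_O$, and $\nu$ has density $M$ in this chart. ∎

The coordinates of these charts lie in $\mathcal A$, so the transition maps are smooth. Thus $X$ is a closed smooth $p$-manifold and $\mathcal A\subset C^\infty(X)$. A smooth function with compact support in $O$ has the form $\varphi f(x)$ with $f\in C_c^\infty(B)$, and so lies in $\mathcal A$. A partition of unity now gives
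$$\mathcal A=C^\infty(X),\qquad\mathcal H_\infty=C^\infty(X,S).$$
By the chain rule, $\partial_j=\partial/\partial x_j$ on $O$. So (2) says that $D$ is a first order differential operator with $[D,a]=\gamma(da)$, where $\gamma:T^*X\to\operatorname{End}S$ is the injective bundle map $dx_j\mapsto\gamma^j$.

A locally constant function commutes with $\mathcal A$ and $D$, so it is constant. Hence $X$ is connected. Whitney's theorem embeds $X$ in a Euclidean space, and polynomials in the coordinates of the embedding are dense in $C^\infty(X)$. This proves 1).

In the definition of $d_\pi$ we may restrict to real $a$, by passing to $\operatorname{Re}(e^{it}a)$ for a suitable $t$. For any Riemannian metric, the supremum of $|a(z)-a(z')|$ over real $a$ with $|da|\le1$ is the geodesic distance. One inequality comes from integrating along paths, and the other from smoothing the distance function. As $\gamma$ is injective and $X$ is compact, $\|[D,a]\|$ is comparable to $\sup|da|$. So $d_\pi$ is bi-Lipschitz equivalent to a geodesic distance. Its unitary invariance is clear, and 2) follows.

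#### 4.2.5 The fibres of $S$ are sums of Clifford modules

Let $a\in\mathcal A$ be real, $b\in\Omega$ and $\xi\in\mathcal H_\infty$. Then
$$e^{-ita}[D^2,b]\,e^{ita}\xi=\big[(D+it[D,a])^2,b\big]\xi.$$
The left side has norm $O(|t|)$ as $t\to\infty$, because $[D^2,b]\in\mathrm{op}^1$. So the coefficient of $t^2$ on the right vanishes. That is, $[D,a]^2$ commutes with $\Omega$.

Split $S_z$ into an orthogonal sum of $m$ irreducible $\Omega$-modules. For real $\theta\in T_z^*X$, the operator $\gamma(\theta)$ is skew-adjoint. By Schur's lemma, on the $k$-th summand
$$\gamma(\theta)^2=-g_k(\theta,\theta)$$
for a positive semidefinite form $g_k$.

Extend $\gamma$ to differential forms by antisymmetrisation. Then (3) reads
$$\Gamma=\gamma(\omega),\qquad\omega=\sum a_0\,da_1\wedge\dots\wedge da_p.$$
Suppose $g_k(\theta,\theta)=0$ with $\theta\ne0$. Then $\gamma(\theta)$ vanishes on that summand. So does $\Gamma$, because $\theta$ divides the top-degree form $\omega_z$. This contradicts $\Gamma^2=1$.

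Therefore each $g_k$ is an inner product, $D$ is elliptic, and $S$ has rank $m\,2^{[p/2]}$. In particular $m$ does not depend on $z$, and (a) says that $m=1$.

For a $g_k$-orthonormal basis, $\Gamma^2=1$ forces $\omega_z=\pm\iota\,e_1\wedge\dots\wedge e_p$. So $\omega/\iota$ is real and nowhere zero, and we orient $X$ by it. It is then the volume form of every $g_k$, and $\Gamma$ is the volume element on every summand. Theorem 1 gives
$$\langle\beta,[D]\rangle=\pm m.\tag{8}$$

#### 4.2.6 When $X$ is spin

The implication (b)⇒(c) is trivial.

*(c)⇒(a).* Let $[X]\in K_p(X)$ be the class of a spin$^c$ Dirac operator. Poincaré duality provides $E\in K^0(X)$ with $E\cap[D]=[X]$. By Theorem 1 and (8),
$$\pm1=\langle\beta,[X]\rangle=\langle\beta E,[D]\rangle=\pm m\operatorname{rank}E.$$
Hence $m=1$.

*(a)⇒(b).* Now $\gamma(\theta)^2=-g(\theta,\theta)$ defines a Riemannian metric. For real $a$ we have $\|[D,a]\|=\sup|da|_g$, so $d_\pi$ is its geodesic distance.

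The operator $J$ preserves $\mathcal H_\infty$ and conjugates functions. It is therefore an antilinear bundle map, and it is antiunitary on fibres by axiom 5. It satisfies $J\gamma(\theta)=\epsilon'\gamma(\theta)J$ for real $\theta$.

An oriented orthonormal coframe at $z$ determines, up to a phase, a unitary isomorphism of Clifford modules $\Sigma\to S_z$. By Schur's lemma it pulls $J$ back to $\lambda J_0$ with $|\lambda|=1$. Changing the isomorphism by a phase $t$ multiplies $\lambda$ by $t^{-2}$. So exactly two such isomorphisms carry $J_0$ to $J$.

As the coframe varies, these isomorphisms form a double cover of the frame bundle. The group $\operatorname{Spin}(p)$ commutes with $J_0$, and acts freely and transitively on the part of this cover over each $z$. So we have a spin structure $\sigma$, whose spinor bundle with its charge conjugation is $(S,\gamma,J)$. This proves 3).

Applied to the spinor bundle of a given spin structure, the construction returns that structure. So isomorphism classes of triples $(S,\gamma,J)$ correspond exactly to spin structures. The only unitary automorphisms of such a triple are $\pm1$.

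### 4.3 Completion of the Proof

#### 4.3.1 Proof of 4)

The distance determines $g$, and $c$ determines the orientation. Take a geometry in the given fibre, with spin structure $\sigma$. Rescale the metric of $S$ by a positive function so that $\mathcal H=L^2(X,S_\sigma,d\mathrm{vol}_g)$.

The operators $D$ and $D_\sigma$ have the same symbol. Their difference is a self-adjoint endomorphism, odd if $p$ is even. By §2.1,
$$D=D_\sigma+\gamma(\tau)$$
for a unique complex form $\tau=\sum_k\tau_k$ with only odd degrees $k$.

For odd $|I|$ we have $J\gamma_I=\epsilon'\gamma_IJ$. So the reality axiom says that $\tau$ is real. Since $\gamma_I^*=(-1)^{k(k+1)/2}\gamma_I$ for $|I|=k$, self-adjointness then says that only degrees $k\equiv3\pmod4$ occur. Put
$$A_\sigma=\Big\{D_\sigma+\gamma(\tau):\tau\in\bigoplus_{k\equiv3\ (4)}C^\infty(X,\Lambda^k_{\mathbb R}T^*X)\Big\}.$$

Conversely, for any $\sigma$, every member of $A_\sigma$ is a geometry with distance $d_\pi$. Axioms 1, 2, 3 and 5 hold for every symmetric operator of Dirac type on a closed oriented manifold. This is the classical direction; see [GVF, Ch. 11] or [Ca, §2.3]. Axiom 4 holds for the given $c$ because $\omega=\iota\,d\mathrm{vol}_g$, and axiom 6 was just checked. Axiom 7 holds because $[D]=[D_\sigma]$ is the fundamental class of a spin manifold. Finally, an operator commuting with $\mathcal A$ and $D$ is a smooth endomorphism commuting with $\gamma$. It is thus a function with zero differential, and so a scalar.

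A unitary equivalence of geometries is an isomorphism of the triples $(S,\gamma,J)$ that intertwines the operators. The automorphisms $\pm1$ fix every operator. Hence the fibre is exactly $\bigsqcup_\sigma A_\sigma$, which proves 4).

#### 4.3.2 Proof of 5), 6) and 7)

Write $T=\gamma(\tau)=\sum_I\tau_I\gamma_I$ in an orthonormal frame synchronous at the point considered. For odd $|I|$, the generator $\gamma_j$ commutes with $\gamma_I$ if $j\in I$, and anticommutes with it otherwise. So
$$L_j:=\tfrac12(\gamma_jT+T\gamma_j)=\sum_{I\ni j}\tau_I\gamma_j\gamma_I.$$
These endomorphisms are skew-adjoint, so $\nabla'_j=\nabla_j-L_j$ is a unitary connection. Expanding $(D_\sigma+T)^2$ and using the Lichnerowicz formula gives $D^2=\nabla'^*\nabla'-E$, where
$$-E=\frac R4+T^2+\sum_jL_j^2+\frac12\sum_j[\gamma_j,\nabla_jT].$$
The commutators are traceless. Orthonormality of the $\gamma_I$ gives
$$\operatorname{tr}T^2=2^{[p/2]}\sum_I\tau_I^2,\qquad\sum_j\operatorname{tr}L_j^2=-2^{[p/2]}\sum_I|I|\,\tau_I^2.$$
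For $p>2$ of either parity, Theorem 2 now yields
$$\operatorname{WRes}|D|^{2-p}=-\frac{(p-2)c(p)}{24}\int_XR\,d\mathrm{vol}_g+\frac{(p-2)c(p)}2\sum_{k\equiv3\ (4)}(k-1)\,\|\tau_k\|_{L^2}^2.$$
The last sum is positive definite in $\tau$. The unique minimum is therefore at $D=D_\sigma$, and it has the stated value. This proves Theorem 3. ∎

## 5 The Two Corrections

### 5.1 Irreducibility

Condition (a) is the multiplicity hypothesis of [C2, Theorem 1.2]. The next example shows that it cannot be deduced from the other hypotheses. It also shows that Poincaré duality in $K$-theory does not produce a spin$^c$ structure, contrary to what is proposed in [R2] and [RV, §8].

**Proposition 3.** *There is a real commutative geometry of dimension $10$ in which the joint commutant of $\mathcal A$ and $D$ is $\mathbb C$, but $X$ is not spin.*

*Proof.* Let $Y=SU(3)/SO(3)$ be the Wu manifold. It is simply connected, with integral cohomology $\mathbb Z,0,0,\mathbb Z/2,0,\mathbb Z$, and $w_2(Y)$ is the nonzero element of $H^2(Y;\mathbb Z/2)$ [Ba]. So $X=Y\times Y$ is not spin.

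*The triple.* Let $P$ be the principal $SO(3)$-bundle $SU(3)\to Y$. A lift of $P$ to $SU(2)$ would be a connected double cover of $SU(3)$, which does not exist. So $w_2(P)=w_2(Y)$. The frame bundle and $P$ therefore lift jointly to $(\operatorname{Spin}(5)\times SU(2))/\pm1$.

Since $SO(4)=(SU(2)\times SU(2))/\pm1$, taking products gives a principal bundle over $X$ with group $(\operatorname{Spin}(10)\times SO(4))/\pm1$. Let $S$ be the bundle associated to $\Sigma\otimes\mathbb C^4$. Let $J$ be $J_0$ tensored with complex conjugation. Let $D$ be the Dirac operator of the Levi-Civita connection and the canonical connection on $P\times P$.

Axioms 1, 2, 3 and 5 hold because $D$ is of Dirac type. For axiom 4, write $\iota\,d\mathrm{vol}$ as a finite sum of forms $a_0\,da_1\wedge\dots\wedge da_{10}$, and antisymmetrise the corresponding chain. Axiom 6 holds because the representation $\mathbb C^4$ of $SO(4)$ is real.

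*The commutant.* An operator commuting with $\mathcal A$ and $D$ is a smooth endomorphism commuting with Clifford multiplication. So it is a section $T$ of the bundle with fibre $\operatorname{End}\mathbb C^4$. The equation $[D,T]=\sum\gamma_j\otimes\nabla_jT=0$ makes $T$ parallel. The holonomy group of $P\times P$ is all of $SO(3)\times SO(3)$, and $SO(4)$ acts irreducibly on $\mathbb C^4$. Hence $T$ is scalar.

*Poincaré duality.* By Minami's theorem [Mi], $K^*(Y)$ is the tensor product of an exterior algebra over $\mathbb Z$ with $R(SO(3))\otimes_{R(SU(3))}\mathbb Z$. The latter ring is $\mathbb Z$, since restriction of representations is onto. So $K^*(Y)$ is torsion free.

The Atiyah–Hirzebruch spectral sequence of $Y$ collapses, because the reduced cohomology lies in odd degrees. It shows that $K^0(Y)=\mathbb Z$, and that $\mathbb Z\beta_Y$ has index $2$ in $K^1(Y)$. Thus $K^1(Y)=\mathbb Zv$, with $\beta_Y=2v$ and $v^2=0$.

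By the Künneth theorem, $K^*(X)$ is free on $1,v_1,v_2,v_1v_2$, and $\beta_X=\pm4v_1v_2$. Theorem 1 with $m=4$ gives
$$\langle v_1v_2,[D]\rangle=\pm1.$$
So the form $(e,f)\mapsto\langle ef,[D]\rangle$ has matrices
$$\begin{pmatrix}*&\pm1\\ \pm1&0\end{pmatrix}\text{ on }K^0(X),\qquad\begin{pmatrix}0&\pm1\\ \mp1&0\end{pmatrix}\text{ on }K^1(X).$$
Both are invertible over $\mathbb Z$. The universal coefficient theorem gives $K_*(X)=\operatorname{Hom}(K^*(X),\mathbb Z)$, so cap product with $[D]$ is an isomorphism. ∎

### 5.2 The Constant

On the unit sphere $S^4$, the operator $|D_\sigma|$ has the integers $k\ge2$ as eigenvalues, with multiplicities $\frac43(k^3-k)$. Hence
$$\operatorname{Tr}|D_\sigma|^{-s}=\tfrac43\big(\zeta(s-3)-\zeta(s-1)\big),\qquad\operatorname{WRes}|D_\sigma|^{-2}=-\tfrac13.$$
Here $R=12$ and $c(4)\operatorname{vol}(S^4)=\frac13$. Part 7) gives $-\frac13$, as it should. The denominator $12$ printed in [R1] would give $-\frac23$.
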